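\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\dD}{{\mathcal D}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Finite subgroups of Diff and products of spheres}
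\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ be a connected smooth manifold with finitely generated homology. We prove
that there are a natural number $m$ and a single product of spheres on which every
finite subgroup of $\Diff(X)$ of order prime to $m$ acts freely and smoothly.

This follows from a realization theorem whose hypothesis is purely algebraic. If a
finite group $G$ has a perfect complex of $\ZZ G$-modules with homology $H$ of
positive rank, and $|G|$ avoids finitely many primes determined by $H$, then $G$
acts freely on an explicit product of spheres determined by $H$. Hence, away from
finitely many primes, a collection of finite groups acts on one closed manifold if
and only if its members have perfect complexes with a common homology group of
positive rank. The spheres come from the space of splittings of a chain complex
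into an even and an odd part.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{}
A group is called Jordan if its finite subgroups have abelian subgroups of bounded
index. \'E. Ghys asked whether $\Diff(X)$ is Jordan for every closed manifold $X$.
Behind this question there is a more general one:

\smallskip
\begin{center}
\emph{Which collections of finite groups act effectively on one manifold?}
\end{center}
\smallskip

In symplectic geometry there are strong restrictions. Mundet i Riera \cite{M1}
proved that for closed $(X,\omega)$ the group $\Ham(X,\omega)$ is Jordan, and that
the finite subgroups of $\Symp(X,\omega)$ have subgroups of bounded index which are
nilpotent of class at most $2$. His proof shows that Hamiltonian $p$-groups have
fixed points after passing to a subgroup of bounded index.

For smooth actions this mechanism is not available. Csik\'os, Pyber and Szab\'o
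showed that $\Diff(T^2\times S^2)$ is not Jordan, that all the finite Heisenberg
groups act freely on $T^2\times S^3$, and that finite subgroups of $\Diff(X)$ have
nilpotent subgroups of bounded index \cite{CPS}. D. R. Szab\'o \cite{Sz} constructed,
for each $r$, a closed manifold with effective actions of all finite nilpotent
groups of class at most $2$ and rank at most $r$. These results, and the questions
they lead to, are surveyed in \cite{M2}.

The results just quoted give either necessary conditions or examples. In this paper
we give a necessary and sufficient condition, valid away from finitely many primes.
It involves only chain complexes over the group ring. We also show that, away from
these primes, free actions on products of spheres account for all the examples.

\subsection{Products of spheres}
Our first result concerns a given manifold.

\begin{theorem}
\label{thm:manifolds}
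Let $X$ be a connected smooth manifold whose integral homology is finitely
generated. There are a natural number $m$ and a product of spheres $\Sigma$ such
that every finite subgroup of $\Diff(X)$ of order prime to $m$ acts freely and
smoothly on $\Sigma$.
\end{theorem}

Circles are allowed as factors of $\Sigma$. The manifold $X$ need not be compact,
so the theorem applies for instance to the automorphism group of any smooth
connected complex algebraic variety.

Any single finite group acts freely on some product of spheres, even trivially on
homology (\"Unl\"u--Yal\c c\i n \cite{UY}, Davis \cite{D}). In those results the
spheres depend on the group. What matters in Theorem \ref{thm:manifolds} is that
$\Sigma$ is the same for all the groups. Applying the theorem to the manifolds of
\cite[Theorem B]{Sz} we obtain the following.

\begin{corollary}
For every $r$ there are a natural number $m$ and a product of spheres on which
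every finite nilpotent group of class at most $2$, rank at most $r$ and order prime
to $m$ acts freely and smoothly.
\end{corollary}

\subsection{From chain complexes to actions}
A complex of modules over a ring is \emph{perfect} if it is quasi-isomorphic to a
bounded complex of finitely generated projective modules.

Let $H=\bigoplus_iH_i$ be a finitely generated graded abelian group of rank $b>0$.
Let $b_i$ be the rank of $H_i$, let $t$ be the order of the torsion subgroup of
$H$, and let $n$ be the difference between the largest and the smallest $i$ with
$b_i\neq0$. For odd $j\geq1$ put $k_j=\sum_ib_ib_{i+j}$, and define
\begin{equation}
\label{eq:data}
P=\prod_{j\text{ odd}}(S^j)^{k_j},\qquad d=\dim P,\qquad D=d+2n+4,\qquad
m=t\,(b+1)!\,D!.
\end{equation}
Thus $P$ is a product of $b_{\ev}b_{\od}$ spheres, where $b_{\ev}$ and $b_{\od}$
are the sums of the even and of the odd Betti numbers of $H$. The following is the
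main result of the paper.

\begin{theorem}
\label{thm:main}
Let $G$ be a finite group of order prime to $m$. Suppose that there is a perfect
complex of $\ZZ G$-modules whose homology is isomorphic to $H$ as a graded abelian
group. Then $G$ acts freely and smoothly on
$$P\times S^1\times S^{d+7}.$$
\end{theorem}

The given complex is not assumed to come from a space, and the theorem does not
realize it by one. There are obstructions to such realizations, see \cite{Ca,RS}.
The theorem says that, for the question of which groups act, they can be bypassed
by changing the homology in a way that does not depend on $G$.

For a collection $\cC$ of finite groups, denote by $\cC_m$ the subcollection of
groups of order prime to $m$.

\begin{theorem}
\label{thm:criterion}
For any collection $\cC$ of finite groups the following are equivalent.
\begin{enumerate}
\item For some $m$, all groups in $\cC_m$ act effectively and smoothly on one
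closed connected manifold.
\item For some $m$, all groups in $\cC_m$ act effectively and smoothly on one
connected manifold with finitely generated homology.
\item For some $m$, all groups in $\cC_m$ act freely by homeomorphisms on one
closed topological manifold.
\item For some $m$, all groups in $\cC_m$ act freely and smoothly on one product
of spheres.
\item For some $m$ and some finitely generated graded abelian group $H$ of positive
rank, every $G\in\cC_m$ has a perfect complex of $\ZZ G$-modules with homology $H$.
\end{enumerate}
\end{theorem}

Many questions in the subject concern $p$-groups for arbitrarily large primes $p$,
for example \cite[Question 7.10]{M2} on the nilpotency class. For these the passage
from $\cC$ to $\cC_m$ loses nothing. Theorem \ref{thm:criterion} shows that the
smooth versions of such questions are questions on modules over group rings.

\subsection{The space of splittings}
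Let $K$ be the perfect complex in Theorem \ref{thm:main}, and invert $m$.
Forgetting the action, $K$ is the sum of a complex with even homology and a complex
with odd homology. If $G$ is nontrivial there is no such decomposition compatible
with the action. We consider instead the space $F$ of all decompositions, on which
$G$ acts in the homotopical sense.

The proof rests on two properties of $F$. First, $F$ is a product of
Eilenberg--MacLane spaces of \emph{odd} degrees, so at large primes it agrees with
$P$ in a long range of dimensions. Second, over the Borel construction of $F$ the
complex $K$ does split, and one summand has invertible Euler characteristic. By
taking a trace we deduce that the chain complex of $F$ is a retract of its tensor
product with a perfect complex. This is the algebraic form of freeness of the
action.

Several ingredients have precedents. The trace argument is that of Benson and
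Carlson for modules of invertible dimension \cite{BC1}. The same authors
constructed algebraic analogues of free actions on products of spheres \cite{BC2}.
The space $F$ is modelled on the quotient of a Lie supergroup by its even subgroup,
whose ring of functions is an exterior algebra. Truncating a Borel construction to
obtain a free finite complex is the method of Adem and Smith \cite{AS}. Moving a
homotopy action across a localization at primes away from the order of the group
goes back to Cooke \cite{Co}. The comparison of odd spheres with Eilenberg--MacLane
spaces at large primes underlies Hanke's bound on the free rank of symmetry
\cite{Ha}. The final thickening step is as in \cite{D}.

\subsection{What is not proved}
We prove nothing about groups whose order has a prime factor in common with $m$.
The restriction is used in an essential way in Lemma \ref{lemma:spheres}, and we do
not know whether it can be removed from Theorem \ref{thm:manifolds}. Also,
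condition (5) is homological. We do not translate it into a list of groups, so
Theorem \ref{thm:criterion} is a characterization and falls short of an explicit
classification.

\subsection{Contents}
Section \ref{s:local} fixes the language of local systems of complexes. In Section
\ref{s:splittings} we study the space of splittings and compare it with $P$.
Section \ref{s:finite} produces a finite complex, and Section \ref{s:thick} a
manifold. The theorems of this introduction are proved in Section \ref{s:proofs}.

\subsection{Conventions}
Spaces have the homotopy type of CW complexes, and fibres and pullbacks are
understood in the homotopical sense. Manifolds are nonempty, and have no boundary
unless we say otherwise. The universal cover of $Z$ is $\wt Z$. We write $\aut_1(Z)$
for the identity component of the monoid of self-equivalences of $Z$.

Complexes are graded homologically. For a complex $C$, the truncation
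$C\to\tau_{\leq s}C$ preserves the homology in degrees $\leq s$ and kills the rest.
Tensor products of complexes are derived and carry the diagonal action.

In Sections \ref{s:local} to \ref{s:thick} we fix $H$, the data \eqref{eq:data},
and a group $G$ as in Theorem \ref{thm:main}. We put $R=\ZZ[1/m]$, and a subscript
$R$ denotes extension of scalars to $R$. Shifting the grading of $H$ does not change
\eqref{eq:data}, so we assume that $b_{\ev}\neq0$. Then $b_{\ev}$ is a unit in $R$.

\section{Local systems of complexes}
\label{s:local}

Let $\dD$ be the derived $\infty$-category of $R$, see \cite[\S1.3 and \S7.1]{L}. A
\emph{local system} on a space $Z$ is a functor $Z\to\dD$. Sums, tensor products and
duals of local systems are formed fibrewise. We denote the constant local system
with fibre $R$ by $R_Z$. We use the following standard facts.

\begin{itemize}
\item[(L1)] For a discrete group $\Gamma$, local systems on $B\Gamma$ are the same
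as objects of the derived category of $R\Gamma$.
\item[(L2)] Local systems with fibres equivalent to $A\in\dD$ are classified by a
connected space $B\Aut(A)$. Its loop space is the union of the invertible components
of $\Map(A,A)$. The space $\Map(A,A)$ underlies a simplicial abelian group, so each
of its components is a product of Eilenberg--MacLane spaces, and
$\pi_j\Map(A,A)$ is the group of morphisms $A[j]\to A$ in the derived category.
\item[(L3)] Let $Z$ be connected with fundamental group $\Pi$, and let
$f:Z\to B\Pi$ be the canonical map. The functor $f^*$ has a left adjoint $f_!$, given
by taking chains on $\wt Z$ with local coefficients. For any complex $T$ of
$R\Pi$-modules we have $f_!f^*T\simeq C_*(\wt Z;R)\otimes T$.
\end{itemize}

\begin{lemma}
\label{lemma:trace}
Let $E\simeq E_0\oplus E_1$ be a local system on a connected space $Z$ whose fibres
are perfect over $R$. If the Euler characteristic of the fibre of $E_0$ is a unit in
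$R$, then $R_Z$ is a retract of $E\otimes E^\vee$.
\end{lemma}

\begin{proof}
Since its fibres are perfect, $E_0$ is dualizable. The composition of coevaluation
and evaluation,
$$R_Z\longrightarrow E_0\otimes E_0^\vee\longrightarrow R_Z,$$
is an element of $H^0(Z;R)=R$. It can be computed on one fibre, where it is the Euler
characteristic. So it is an equivalence. Finally, $E_0\otimes E_0^\vee$ is a direct
summand of $E\otimes E^\vee$.
\end{proof}

\section{Splittings into even and odd parts}
\label{s:splittings}

\subsection{The universal fibration}
Since $t$ divides $m$, the $R$-modules $H_i\otimes R$ are free. Let $A$ be the
complex with zero differential which has $H_i\otimes R$ in degree $i$. Write
$A=A_0\oplus A_1$, where $A_0$ is concentrated in even degrees and $A_1$ in odd
degrees. By (L2),
$$\pi_1B\Aut(A)=\prod_i\GL(H_i\otimes R).$$
Let $Y$, $Y_0$, $Y_1$ be the universal covers of $B\Aut(A)$, $B\Aut(A_0)$,
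$B\Aut(A_1)$. The direct sum of complexes defines a map
$$\sigma:Y_0\times Y_1\longrightarrow Y.$$
The \emph{space of splittings} is the fibre $F$ of $\sigma$.

\begin{lemma}
\label{lemma:F}
We have $F\simeq\prod_{j\text{ odd}}K(R^{k_j},j)$.
\end{lemma}

\begin{proof}
The space $F$ is connected, because $Y$ is simply connected and $Y_0\times Y_1$ is
connected. For $j\geq1$, (L2) gives
$$\pi_j(\Omega Y)=\bigoplus_i\Hom_R(H_i\otimes R,H_{i+j}\otimes R).$$
The same formula holds for $Y_0$ and $Y_1$, with the sum restricted to the terms in
which $i$ and $i+j$ are both even, respectively both odd. So $\Omega\sigma$ induces
an isomorphism on $\pi_j$ for even $j$, while $\pi_j(\Omega Y_0\times\Omega Y_1)=0$
for odd $j$.

By the exact sequence of the fibration, $\pi_jF=0$ for even $j$, and the connecting
map $\Omega Y\to F$ induces isomorphisms $R^{k_j}\simeq\pi_j(\Omega Y)\to\pi_jF$ for
odd $j$. Now $\Omega Y$ is a product of Eilenberg--MacLane spaces. The restriction of
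the connecting map to the product of the factors of odd degree is therefore a
homotopy equivalence.
\end{proof}

\subsection{Replacing Eilenberg--MacLane spaces by spheres}
Let $P\to Q$ be the Postnikov section which preserves $\pi_i$ for $i\leq D$ and kills
the higher homotopy groups. The fundamental classes of the factors of $P$ define a
map $P\to F$. It factors through a map
$$\ell:Q\longrightarrow F,$$
since $\pi_iF=0$ for $i>d$.

By Serre's theorems \cite{Se}, if $j\geq3$ is odd and $i>j$ then $\pi_i(S^j)$ is
finite, and it has no $p$-torsion for $i<j+2p-3$. Hence all the torsion in the
homotopy groups of $Q$ is at primes smaller than $D$, and these divide $m$. Both $Q$
and $F$ are simple spaces, so $\ell$ is a localization away from $m$.

\begin{lemma}
\label{lemma:spheres}
Let $Z_0\to BG$ be a fibration with fibre $F$ which is classified by a map
$BG\to B\aut_1(F)$. Then there are a fibration $Z\to BG$ with fibre $Q$ and a map
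$Z\to Z_0$ over $BG$.
\end{lemma}

\begin{proof}
Fibrewise localization defines a map
$$\lambda:B\aut_1(Q)\longrightarrow B\aut_1(F),$$
covered by a map of universal fibrations. It suffices to lift the given classifying
map through $\lambda$.

The spaces $Q$ and $F$ have no homotopy above degree $D$, and $F$ is local. So
restriction to $P$ gives equivalences
$$\Map(Q,Q)\simeq\Map(P,Q),\qquad\Map(F,F)\simeq\Map(Q,F)\simeq\Map(P,F).$$
They identify $\Omega\lambda$ with the map induced by $\ell$ from a component of
$\Map(P,Q)$ to a component of $\Map(P,F)$. When the source is a finite connected
complex and the target is nilpotent, localizing the target localizes each component
of the mapping space \cite[Chap. II, Theorem 3.11]{HMR}. So $\lambda$ induces
localization away from $m$ on homotopy groups.

Let $\Phi$ be the fibre of $\lambda$. As $\lambda$ is a map of simply connected
spaces, $\Phi$ is connected and simple. By the previous paragraph, each element of
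each $\pi_i\Phi$ is killed by a power of $m$. Multiplication by $|G|$ is therefore
bijective on $\pi_i\Phi$, so $H^{i+1}(G;\pi_i\Phi)=0$ for all $i\geq1$. These are the
groups which contain the obstructions to the lift.
\end{proof}

\subsection{A fibration over which the complex splits}
From now on $K$ denotes the extension of scalars to $R$ of the perfect complex in the
hypothesis of Theorem \ref{thm:main}. It is perfect over $RG$, and we view it as a
local system on $BG$.

\begin{theorem}
\label{thm:Z}
There is a fibration $q:Z\to BG$ with fibre $Q$ such that $R_Z$ is a retract of
$q^*(K\otimes K^\vee)$.
\end{theorem}

\begin{proof}
The homology of $K$ is free over the principal ideal domain $R$, so the fibre of $K$
is equivalent to $A$. If $\GL(b,\QQ)$ has an element of prime order $p$, then
$p\leq b+1$. Since $|G|$ is prime to $(b+1)!$, the group $G$ acts trivially on
$H_*(K)$. Hence the map $BG\to B\Aut(A)$ which classifies $K$ lifts to $Y$.

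Let $Z_0\to BG$ be the pullback of $\sigma$. It has fibre $F$. Its classifying map
factors through the simply connected space $Y$, so it lifts to $B\aut_1(F)$. Lemma
\ref{lemma:spheres} provides a fibration $q:Z\to BG$ with fibre $Q$ and a map
$Z\to Z_0$ over $BG$.

The map which classifies $q^*K$ then factors through $\sigma$. This means that
$q^*K\simeq E_0\oplus E_1$, where $E_0$ has fibre $A_0$. The Euler characteristic of
$A_0$ is the unit $b_{\ev}$, so Lemma \ref{lemma:trace} applies.
\end{proof}

\section{A finite complex}
\label{s:finite}

Let $Z$ be as in Theorem \ref{thm:Z}. Put $\Pi=\pi_1Z$ and
$L=\pi_1Q=\pi_1P\simeq\ZZ^{k_1}$. There is an exact sequence
$$1\to L\to\Pi\to G\to1,$$
and the cover of $Z$ associated to $L$ is equivalent to $Q$. The group $\Pi$ is
finitely presented, the ring $\ZZ\Pi$ is Noetherian, and each homology group of
$\wt Z\simeq\wt Q$ is finitely generated. By \cite[Theorem B]{W1} we may assume that
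$Z$ is a CW complex with finite skeleta.

Let $C=C_*(\wt Z)$ be the cellular chain complex, a complex of finitely generated free
$\ZZ\Pi$-modules. The map $P\to Q$ is $(D+1)$-connected, so it induces isomorphisms
$H_i(\wt P)\simeq H_i(C)$ for $i\leq D$. In particular
\begin{equation}
\label{eq:gap}
H_i(C)=0\qquad\text{for }d<i\leq D.
\end{equation}
Define
$$C'=\tau_{\leq d}C.$$
As a complex of $\ZZ L$-modules, $C'$ is quasi-isomorphic to $C_*(\wt P)$. The latter
is a finite free complex concentrated in degrees $0,\dots,d$.

\subsection{Perfection of the truncated complex}

\begin{lemma}
\label{lemma:perfect}
The complex $C'_R$ is perfect over $R\Pi$.
\end{lemma}

\begin{proof}
Let $T=K\otimes K^\vee$, regarded as a complex of $R\Pi$-modules through $\Pi\to G$.
Applying (L3) to the retraction in Theorem \ref{thm:Z}, we find that $C_R$ is a
retract of $C_R\otimes T$ in the derived category of $R\Pi$.

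Let $C''$ be the fibre of $C\to C'$. By \eqref{eq:gap} its homology lies in degrees
$>D$. The homology of $T$ is free over $R$ and lies in degrees $-n,\dots,n$. So the
homology of $C'_R\otimes T$ lies in degrees $\leq d+n$, and that of $C''_R\otimes T$
lies in degrees $>D-n$. Since $D-n\geq d+n$, we get
$$\tau_{\leq d+n}(C_R\otimes T)\simeq C'_R\otimes T,\qquad
\tau_{\leq d+n}C_R\simeq C'_R.$$
Truncation is a functor, so $C'_R$ is a retract of $C'_R\otimes T$. It remains to see
that $C'_R\otimes T$ is perfect.

The complexes $U$ of $RG$-modules for which $C'_R\otimes U$ is perfect over $R\Pi$
form a class closed under shifts, cones and retracts. This class contains $RG$.
Indeed, $C'_R\otimes R[\Pi/L]$ is induced from the restriction of $C'_R$ to $L$, which
is perfect. So the class contains all perfect complexes of $RG$-modules. It contains
$T$, because $K$ is perfect over $RG$ and $K^\vee$ is perfect over $R$.
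\end{proof}

Put $e=d+3$ and $M=C_e/\partial C_{e+1}$. By \eqref{eq:gap}, $C'$ is quasi-isomorphic
to
\begin{equation}
\label{eq:model}
0\to M\to C_{e-1}\to\dots\to C_0\to0.
\end{equation}

\begin{lemma}
\label{lemma:projective}
The $\ZZ\Pi$-module $M$ is projective.
\end{lemma}

\begin{proof}
For any $\ZZ L$-module $N$, the description \eqref{eq:model} embeds
$\Ext^1_{\ZZ L}(M,N)$ in $\Ext^{e+1}_{\ZZ L}(C',N)$. The latter vanishes, because over
$\ZZ L$ the complex $C'$ has a free model in degrees $\leq d$. So $M$ is projective
over $\ZZ L$. Averaging a splitting over $\Pi/L$, we see that $M[1/|G|]$ is projective
over $\ZZ[1/|G|]\Pi$.

By Lemma \ref{lemma:perfect} and \eqref{eq:model}, the finitely generated
$R\Pi$-module $M_R$ has finite projective dimension, say $s$. If $s\geq1$, then
$\Ext^s_{R\Pi}(M_R,R\Pi)\neq0$. But $L$ has finite index in $\Pi$, so $R\Pi$ is
coinduced from $RL$, and Shapiro's lemma gives
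$$\Ext^s_{R\Pi}(M_R,R\Pi)\simeq\Ext^s_{RL}(M_R,RL)=0.$$
Hence $M_R$ is projective over $R\Pi$.

Since $M$ is finitely generated over a Noetherian ring, $\Ext^1_{\ZZ\Pi}(M,-)$
commutes with inverting an integer. So for any $\ZZ\Pi$-module $N$ the group
$\Ext^1_{\ZZ\Pi}(M,N)$ vanishes after inverting $m$, and also after inverting $|G|$.
These two integers are coprime, so the group is zero.
\end{proof}

\subsection{Realizing the truncation}

\begin{lemma}
\label{lemma:W}
There is a connected CW complex $W$ with fundamental group $\Pi$ such that
$C_*(\wt W)\simeq C'$ and the cover of $W$ associated to $L$ is homotopy equivalent to
$P$.
\end{lemma}

\begin{proof}
Let $Z^e$ be the $e$-skeleton of $Z$. It has fundamental group $\Pi$, as $e\geq3$. Put
$B=\partial C_{e+1}$. By Lemma \ref{lemma:projective}, $B$ is a direct summand of
$C_e$, so it is finitely generated and projective. Since $H_e(C)=0$, we have
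$H_e(\wt{Z^e})=B$.

The attaching maps of the $(e+1)$-cells of $Z$ define a homomorphism
$C_{e+1}\to\pi_e(Z^e)$, whose composition with the Hurewicz map is $\partial$. Composing
it with a section of $\partial:C_{e+1}\to B$, we obtain a section $B\to\pi_e(Z^e)$ of
the Hurewicz map whose image dies in $\pi_e(Z)$.

Let $Z'$ be the wedge of $Z^e$ with countably many copies of $S^e$. Map it to $Z$ by
collapsing the new spheres. Then
$$H_e(\wt{Z'})=B\oplus\bigoplus_{i=1}^\infty\ZZ\Pi,$$
which is free by the Eilenberg swindle. The Hurewicz map
$\pi_e(Z')\to H_e(\wt{Z'})$ again has a section whose image dies in $\pi_e(Z)$. Attach
$(e+1)$-cells to $Z'$ along the image of a basis under this section, and call the
result $W$. The map $Z'\to Z$ extends to a map $g:W\to Z$.

By construction, $g$ induces isomorphisms on $\pi_1$ and on the homology of the
universal covers in degrees $<e$, and $H_i(\wt W)=0$ for $i\geq e$. By \eqref{eq:gap},
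$g$ induces isomorphisms $H_i(\wt W)\simeq H_i(\wt Z)$ for all $i\leq D$. So the
composition $C_*(\wt W)\to C\to C'$ is a quasi-isomorphism, and $g$ is $D$-connected
by the relative Hurewicz theorem.

Let $\wh W$ be the cover of $W$ associated to $L$. The induced map $\wh W\to Q$ is
$D$-connected and $\dim P\leq D$, so $P\to Q$ lifts up to homotopy to a map
$P\to\wh W$. This lift induces isomorphisms on $\pi_1$ and on the homology of the
universal covers in degrees $\leq d$. Both universal covers have no homology above
degree $d$. Hence the lift is a homotopy equivalence.
\end{proof}

\begin{theorem}
\label{thm:finite}
There is a finite connected simplicial complex $V$ of dimension at most $d+4$ which
has a regular cover with deck group $G$ homotopy equivalent to $P\times S^1$.
\end{theorem}

\begin{proof}
We use three classical facts about a connected CW complex $J$.
\begin{enumerate}
\item If $\pi_1J$ is finitely presented and $C_*(\wt J)$ is perfect, then $J$ is
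finitely dominated \cite{W1,W2}.
\item If $J$ is finitely dominated, then $J\times S^1$ is homotopy equivalent to a
finite complex \cite{Ma}.
\item If $J$ is homotopy equivalent to a finite complex and $C_*(\wt J)$ is equivalent
to a complex of projectives in degrees $\leq c$, with $c\geq3$, then $J$ is homotopy
equivalent to a finite complex of dimension at most $c$ \cite[Theorems E and F]{W1}.
\end{enumerate}
By Lemmas \ref{lemma:projective} and \ref{lemma:W}, $C_*(\wt W)$ is equivalent to the
finite projective complex \eqref{eq:model}, which lies in degrees $\leq e$. So
$W\times S^1$ is homotopy equivalent to a finite complex $V$ of dimension at most
$e+1=d+4$, which we may take to be simplicial. The required cover is the one
associated to $L\times\ZZ\subseteq\Pi\times\ZZ$.
\end{proof}

\section{Thickening}
\label{s:thick}

\begin{lemma}
\label{lemma:thick}
If $V$ is as in Theorem \ref{thm:finite}, then $G$ acts freely and smoothly on
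$P\times S^1\times S^{d+7}$.
\end{lemma}

\begin{proof}
Embed $V$ in $\RR^{2d+9}$ and let $U$ be a smooth regular neighborhood. It is a compact
parallelizable manifold with boundary, homotopy equivalent to $V$. Since $V$ has
codimension at least $3$, the inclusion $\partial U\to U$ induces an isomorphism on
$\pi_1$. Let $\wh U$ be the cover of $U$ with deck group $G$ given by Theorem
\ref{thm:finite}. The group $G$ acts freely and smoothly on $\partial\wh U$, and we
only have to identify this manifold.

Put $P_1=P\times S^1$, a manifold of dimension $d+1$. By general position, a homotopy
equivalence $P_1\to\wh U$ is homotopic to a smooth embedding into the interior. Both
$P_1$ and $\wh U$ are stably parallelizable, so the normal bundle is stably trivial.
Its rank $d+8$ exceeds $\dim P_1$, so it is trivial. Let $N\cong P_1\times D^{d+8}$ be
a closed tubular neighborhood, and let $N'$ be the complement of its interior in
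$\wh U$.

By general position the inclusions of $\partial N$ and $\partial\wh U$ into $N'$, and
of $N'$ into $\wh U$, induce isomorphisms on $\pi_1$. By excision, the homology of
$(N',\partial N)$ with coefficients in $\ZZ[\pi_1\wh U]$ agrees with that of
$(\wh U,N)$, which vanishes. By Poincar\'e--Lefschetz duality the same holds for
$(N',\partial\wh U)$. So $N'$ is an $h$-cobordism of dimension $2d+9\geq6$.

Its fundamental group $L\times\ZZ$ is free abelian, hence has trivial Whitehead group
\cite{BHS}. By the $s$-cobordism theorem, $\partial\wh U$ is diffeomorphic to
$\partial N=P_1\times S^{d+7}$.
\end{proof}

\section{Proofs of the main theorems}
\label{s:proofs}

\subsection{Proof of Theorem \ref{thm:main}}
Combine Theorem \ref{thm:finite} with Lemma \ref{lemma:thick}.

\subsection{Free actions give perfect complexes}

\begin{lemma}
\label{lemma:free}
Suppose that a finite group $G$ acts freely on a topological manifold $E$ with
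finitely generated homology. Then the singular chain complex of $E$ is perfect over
$\ZZ G$.
\end{lemma}

\begin{proof}
The quotient $E/G$ is a manifold, so it has the homotopy type of a finite dimensional
CW complex. Hence the chain complex of $E$ is quasi-isomorphic to a bounded complex of
free $\ZZ G$-modules. Its homology is finitely generated and $\ZZ G$ is Noetherian, so
it is also quasi-isomorphic to a bounded below complex of finitely generated free
modules. Since the projective dimension is finite, a truncation of the latter complex
in a large degree consists of projective modules.
\end{proof}

\subsection{Proof of Theorem \ref{thm:manifolds}}
We may assume that $\dim X>0$. Choose a Riemannian metric on $X$ and let $E$ be the
bundle of unitary frames of $TX\otimes\CC$. Its isomorphism class does not depend on
the metric. The structure group is connected, so the Serre spectral sequence of
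$E\to X$ has constant coefficients. Therefore $H=H_*(E)$ is finitely generated. It has
positive rank and depends only on $X$.

Let $G\subset\Diff(X)$ be finite, and take the metric to be $G$-invariant. Then $G$
acts on $E$. If $g\in G$ fixes a frame over $x\in X$, then $g(x)=x$ and $D_xg=\Id$.
Since $g$ is an isometry of a connected manifold, this forces $g=\Id$. So the action on
$E$ is free. By Lemma \ref{lemma:free}, $G$ has a perfect complex with homology $H$.
Now apply Theorem \ref{thm:main}, with $m$ and $\Sigma=P\times S^1\times S^{d+7}$
defined from $H$ by \eqref{eq:data}.

\subsection{Proof of Theorem \ref{thm:criterion}}
The implications $(4)\Rightarrow(1)\Rightarrow(2)$ and $(4)\Rightarrow(3)$ are
immediate. The proof of Theorem \ref{thm:manifolds} gives $(2)\Rightarrow(5)$, and
Lemma \ref{lemma:free} gives $(3)\Rightarrow(5)$. Finally, $(5)\Rightarrow(4)$ follows
from Theorem \ref{thm:main}, after multiplying the number $m$ in (5) by the one defined
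in \eqref{eq:data}.

\end{document}
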